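# On the Minimax Regret of Bandits with Multiple Plays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bandit problem with multiple plays, a learner selects $m$ of $K$ arms in each of $T$ rounds and sees only their rewards. When the rewards are arbitrary numbers in $[0,1]$ fixed in advance, the minimax regret is of order $\sqrt{mKT}$, but its leading constant has remained unknown. We prove that this constant is $1/\sqrt2$ when $T$, and then $m$ and $K/m$, tend to infinity. The lower bound applies a change of distribution at every round and feeds its conclusion back into the sampling budget. The matching strategy hides the exploration of each arm from the rest of the algorithm. It applies to every $m$. For the classical adversarial bandit with many arms, it replaces the best known bound $\sqrt{2KT}$ by $(1+o(1))\sqrt{KT/2}$, and we show that at most a further factor $\sqrt2$ can be gained.

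## 1 Introduction

A web page has room for $m$ items out of a catalogue of $K$. Each visitor reacts to the items on display, and nothing is learned about the others. Tastes may change in any way over time, and the goal is to do almost as well as the best fixed display.

Formally, a table of rewards $(r_{t,j})\in[0,1]^{T\times K}$ is chosen before the game starts, that is, by an *oblivious* adversary. In round $t$ the learner selects a set $A_t$ of $m$ arms, using its past observations and its own randomization. It collects and observes $r_{t,j}$ for each $j\in A_t$. The minimax regret is
$$R^*(m,K,T)=\inf_{\text{strategy}}\ \sup_{r}\ \Big(\max_{|I|=m}\sum_{t=1}^T\sum_{i\in I}r_{t,i}-\mathbb E\sum_{t=1}^T\sum_{j\in A_t}r_{t,j}\Big).$$
The case $m=1$ is the adversarial bandit of Auer et al. (2002). We write $n=K/m$ and measure the difficulty of the game by
$$\underline\kappa(m,K)=\liminf_{T\to\infty}\frac{R^*(m,K,T)}{\sqrt{mKT}},\qquad \overline\kappa(m,K)=\limsup_{T\to\infty}\frac{R^*(m,K,T)}{\sqrt{mKT}}.$$

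With one play and full feedback, the corresponding question has a classical answer: the regret is equivalent to $\sqrt{(T/2)\log K}$ when $T$ and then $K$ tend to infinity (Cesa-Bianchi et al., 1997). Our main result is a statement of the same kind under bandit feedback:
$$\lim_{m,n\to\infty}\underline\kappa(m,K)=\lim_{m,n\to\infty}\overline\kappa(m,K)=\frac1{\sqrt2}.\tag{1}$$

**Related works.** For one play, Auer et al. (2002) proved a lower bound with constant $1/20$ and an upper bound of order $\sqrt{KT\log K}$. Audibert and Bubeck (2010) removed the logarithm. The best constant we know of is $\overline\kappa(1,K)\le\sqrt2$, obtained by Lattimore and Szepesvári (2019) and attained efficiently by Zimmert and Lattimore (2019). Gerchinovitz and Lattimore (2016) give lower bounds on the deviations of the regret. Bacchiocchi et al. (2026) show that an extra logarithm appears in these deviations when the adversary reacts to the learner. Both results concern orders of magnitude.

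Multiple plays go back to Anantharam et al. (1987). In the adversarial model, Uchiya et al. (2010) and Kale et al. (2010) obtained regret $O(\sqrt{mKT\log n})$. Audibert et al. (2014) proved $\overline\kappa\le2\sqrt2$, and a lower bound of order $\sqrt{mKT}$ is given by Lattimore et al. (2018). To our knowledge, no matching constants were available for this model.

**Contents of the paper.** Two tools carry the proof of (1). The first is the inequality of Kaufmann et al. (2014), which bounds the divergence between the probabilities of an event under two models by expected numbers of draws (Lemma 6). We use it to limit, round by round, how many good arms can have been found. The second, Lemma 9, bounds the reward missed on an arm before our strategy finds it, with the sharp constant.

Section 2 states the lower bounds and Section 3 describes the strategy. Section 4 discusses the single-play case, which we do not settle completely. The main arguments are in Section 5, and the appendices contain the remaining proofs.

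## 2 Lower Bounding the Minimax Regret

**Theorem 1.** *There is an absolute constant $C$ such that, whenever $n\ge3$,*
$$\underline\kappa(m,K)\ \ge\ \frac1{\sqrt2}-C\Big(\frac{\log(2m)}{\sqrt m}+\frac{\log n}{n}\Big).$$

The hard instances have about $m$ good arms, whose advantage grows like $1/(1-t/T)$. Every good arm that has been found occupies a play, and so reduces the rate at which the remaining ones can be sought. Ignoring this effect gives a smaller constant, valid for every $m$.

**Theorem 2.** *There is an absolute constant $C$ such that, whenever $n\ge3$,*
$$\underline\kappa(m,K)\ \ge\ \frac12-C\,\frac{\log n}{n}.$$

## 3 A Matching Strategy

**Theorem 3.** *There are absolute constants $C$ and $n_0$ such that, for every $m\ge1$ and $n\ge n_0$,*
$$\overline\kappa(m,K)\ \le\ \frac1{\sqrt2}+\frac{C}{\log n}.$$

Theorems 1 and 3 together give (1).

Here is a heuristic for the constant. Each arm owns a capital, is played at a rate proportional to it, and keeps its rewards minus a common price. It also receives unit gifts at rate $g$. If its mean reward exceeds the price by $x$ and the variance is $1/4$, a gift escapes ruin with probability about $8x$. The arm is therefore found after an excess reward of about $1/(8g)$ has been missed. The regret should then be $KTg+m/(8g)$, whose minimum is $\sqrt{mKT/2}$.

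This reasoning requires the price to be independent of the arm's capital. But the price must also keep the total demand for plays below $m$, whatever the rewards do. The construction below reconciles these two requirements.

Several of its ingredients are borrowed. The survival probability is that of Haldane (1927). The capitals use the multiplicative update of Cesa-Bianchi et al. (2007), with replenishment in the spirit of Herbster and Warmuth (1998). Ascending prices driven by noisy counts come from private allocation (Hsu et al., 2014), and the random rounding of those counts is a device of replicable learning (Impagliazzo et al., 2022).

### 3.1 Prices and Capitals

For the upper bound we subtract $1/2$ from all rewards, so that $|r_{t,j}|\le1/2$. Put
$$h=\log n,\qquad\alpha=\sqrt{nT},\qquad\beta=\sqrt{T/n},$$
so that $m\alpha=K\beta=\sqrt{mKT}$ and $\alpha\beta=T$. The parameters are
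$$g=\frac1{\sqrt8\,\alpha},\quad \eta=\frac{h^2}\alpha,\quad \zeta=\frac{h^{13}}\alpha,\quad M=4h^2\beta,\quad v=\frac\beta{h^{37}},\quad H=h^6\alpha,$$
$$\varepsilon=h^{-10},\qquad\rho=\varepsilon/n,\qquad\lambda=\varepsilon/\zeta.$$

We assume that $n$ exceeds an absolute constant and that $T$ exceeds a threshold depending only on $(m,K)$. The notation $O$ hides absolute constants, $\tilde O$ also hides a fixed power of $h$, and $O_K$ hides constants depending on $(m,K)$. Terms $o(1)$ vanish as $T\to\infty$, uniformly over reward tables.

The strategy maintains a cumulative price $\Theta$ and forms unbiased estimates $\hat r_{t,j}$ of the rewards. The *score* of arm $j$ is $s_j=\sum_t\hat r_{t,j}-\Theta$, the sum running over completed rounds. Each arm is open or closed, and closing is final.

* An *open* arm has a private capital $X_j$ and a public capital $V_j$. Its *demand* is $d_j=\eta X_j+\zeta V_j$. The set of open arms is $S$.
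* An arm *closed* at score $\sigma_j$ with rate $\gamma_j$ has capital $\Phi_j(s_j)$ and demand $d_j=\Phi_j'(s_j)\in(0,1)$, where
$$\Phi_j(s)=\gamma_j^{-1}\log\big(1+\gamma_j^2T\,e^{\gamma_j(s-\sigma_j)}\big).$$

The private capital is that of the heuristic. The public one reacts much faster and serves to catch abrupt changes.

To *promote* an arm is to close it with rate $\eta$. To *demote* it is to close it with rate $1/(h\alpha)$. The **closing rule** performs three operations in order:

1. promote every open arm with $\max(X_j,V_j)\ge M$;
2. demote every open arm with $s_j\le-H$;
3. if $|S|<K/h^3$, promote all open arms.

The total demand splits into a private part $W=\eta\sum_{j\in S}X_j$ and a public part $P=\sum_jd_j-W$. Prices are based on a rounded value $\ell$ of $W$. A **recount** draws a fresh uniform $U\in[0,1)$ and sets
$$\ell=\varepsilon m\,\lfloor W/(\varepsilon m)+U\rfloor ,$$
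so that $|\ell-W|\le\varepsilon m$ at that moment.

> **Algorithm 1.** Start with all arms open, $\Theta=0$, $X_j=\beta/h$ and $V_j=v$. For $t=1,\dots,T$:
>
> 1. If $S\neq\emptyset$ and $t-1$ is a multiple of $\lceil T/h^{40}\rceil$, recount.
> 2. While $S\ne\emptyset$ and $P+\ell>(1-5\varepsilon)m$: recount, and if the inequality persists, make a *raise*. A raise sets $\Theta\leftarrow\Theta+\lambda$, sets $X_j\leftarrow e^{-\eta\lambda}X_j$ and $V_j\leftarrow\max(v,e^{-\zeta\lambda}V_j)$ for $j\in S$, and applies the closing rule.
> 3. If $S\ne\emptyset$ and $W>\ell+2\varepsilon m$ (an *overflow*), promote all open arms.
> 4. If $S=\emptyset$, move $\Theta$ to the value at which $\sum_jd_j=m$. Play $m$ arms with marginal probabilities $d_j$ and form the estimates (2).
> 5. Otherwise, play by the sampling rule of Section 3.2, which produces counts $a_j,b_j,e_j$ for $j\in S$. Form the estimates (2), and let $\theta=|S|^{-1}\sum_{j\in S}\hat r_{t,j}$ and $D_j=\hat r_{t,j}-\theta$. Set $\Theta\leftarrow\Theta+\theta$ and, for $j\in S$,
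> $$X_j\leftarrow(1-\eta\theta)X_j+\frac{a_jX_j\,r_{t,j}}{X_j+m}+b_j,\qquad V_j\leftarrow\max\big(v,(1+\zeta D_j)V_j\big).$$
> Apply the closing rule.

The estimates are
$$\hat r_{t,j}=\frac{e_j\,r_{t,j}}\rho\quad(j\text{ open}),\qquad \hat r_{t,j}=\frac12-\Big(\frac12-r_{t,j}\Big)\frac{\mathbf 1\{j\in A_t\}}{d_j}\quad(j\text{ closed}).\tag{2}$$

### 3.2 The Sampling Rule

We use a standard fact (Madow, 1949): numbers in $[0,1]$ with sum $z$ are the marginal probabilities of a random set of size $\lfloor z\rfloor$ or $\lceil z\rceil$.

In Step 5 the spare capacity $f=m-\sum_jd_j$ is at least $3\varepsilon m$. It is shared equally among the open arms. The target marginals are thus $y_j=d_j+f/|S|$ for open arms and $y_j=d_j$ for closed arms.

First draw the closed arms with their marginals, by the fact just recalled. This leaves $N\le m$ plays, with mean $c=\sum_{j\in S}y_j\ge3\varepsilon m$. Put $c'=(1-\varepsilon)c$.

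With probability $1-\varepsilon$, independently, hold a *lottery* of $N$ independent draws. Each open arm $j$ has four tickets:

| ticket | test | gift | monitor | plain |
|---|---|---|---|---|
| mass | $\eta(X_j+m)$ | $g$ | $\rho$ | $\zeta V_j$ |
| number of times drawn | $a_j$ | $b_j$ | $e_j$ | not used |

A draw returns a ticket of mass $w$ with probability $w/c'$, and is *blank* with the remaining probability. Play every arm that had a ticket drawn, and fill the remaining plays uniformly from the other open arms.

Let $y_j'$ be the probability that the lottery is held and $j$ is played. When it is not held, all counts are zero and $N$ open arms are played with conditional marginals $N(y_j-y'_j)/(\varepsilon c)$.

**Lemma 4.** *The sampling rule is well defined and has marginals $y_j$. The blank mass, namely $c'$ minus the total ticket mass, is at least $\varepsilon m/2$. Given the past, tickets of one arm with total mass $w$ are drawn a number of times with mean $w$ and second moment at most $2w$. Consequently the estimates (2) are unbiased, all capitals stay nonnegative, and for open $j$*
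$$|\theta|\le h^{13}/2,\qquad |D_j|=O_K(1),\qquad\mathbb E[D_j^2\mid\text{past}]\le2/\rho .$$

## 4 The Single-Play Case and Discussion

Taking $m=1$ in Theorems 2 and 3 gives the following.

**Corollary 5.** *For the $K$-armed adversarial bandit, as $K\to\infty$,*
$$\frac12-o(1)\ \le\ \underline\kappa(1,K)\ \le\ \overline\kappa(1,K)\ \le\ \frac1{\sqrt2}+o(1).$$

The constant $\sqrt2$ is therefore too large by a factor of at least two. We do not determine the exact constant for $m=1$, or for any fixed $m$. The proof of Theorem 1 needs the number of good arms to concentrate around $m$.

Two limits on the scope of Theorem 3 should be noted. First, its proof uses that the table is fixed in advance, and we claim nothing against an adversary who reacts to the plays. Such an adversary could lower an arm's rewards whenever its private capital grows. Second, the threshold $n_0$ is very large. Algorithm 1 is designed to identify the constant and is not proposed for practical use.

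## 5 Elements of Proof

### 5.1 Proof of Theorems 1 and 2

Let $\mathrm{kl}$ be the divergence between Bernoulli laws and $\mathrm{ent}$ the binary entropy. The next lemma is the change-of-distribution inequality of Kaufmann et al. (2014), written for means that depend on time.

**Lemma 6.** *Under $\nu$ and $\nu'$, let the rewards be independent Bernoulli variables with means $\mu_{t,j}$ and $\mu'_{t,j}$ in $(0,1)$. For every strategy and every event $E$ determined once $A_t$ is chosen,*
$$\sum_{u<t}\sum_j\mathbb P_\nu(j\in A_u)\,\mathrm{kl}(\mu_{u,j},\mu'_{u,j})\ \ge\ \mathrm{kl}\big(\mathbb P_\nu(E),\mathbb P_{\nu'}(E)\big).$$

*Proof.* The left side is $\mathbb E_\nu[\mathcal L]$, where $\mathcal L$ is the log-likelihood ratio of the rewards observed before round $t$. Since $\mathbb P_{\nu'}(E)=\mathbb E_\nu[\mathbf 1_Ee^{-\mathcal L}]$, Jensen's inequality gives $\mathbb E_\nu[\mathcal L\mathbf 1_E]\ge\mathbb P_\nu(E)\log(\mathbb P_\nu(E)/\mathbb P_{\nu'}(E))$. Add the same inequality for the complement. ∎

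For a set $I$ of arms, let $\nu_I$ have means $\frac12+\Delta_t\mathbf 1\{j\in I\}$. We specify $\Delta_t\in[0,\frac12)$ through $k_t=\mathrm{kl}(\frac12,\frac12+\Delta_t)$, noting that $k_t\sim2\Delta_t^2$ as $k_t\to0$. Fix $a\in(0,1)$ and take $\Delta_t=0$ for $t>T'=\lfloor(1-a)T\rfloor$. For any random $I$, the worst-case regret of a strategy is at least
$$\sum_t\Delta_t\Big(\mathbb E\min(|I|,m)-\mathbb E|A_t\cap I|\Big).\tag{3}$$
We write $\pi=1/(n-1)\le1/2$ and use the elementary bound
$$\mathrm{kl}(p,q)\ge(1-p)\log\frac1{1-q}-\mathrm{ent}(p).\tag{4}$$

**Many plays.** Put each arm in $I$ independently with probability $1/n$, and define
$$p_t=\frac1K\sum_j\mathbb P(j\in A_t\mid j\notin I),\qquad q_t=\frac1K\sum_j\mathbb P(j\in A_t\mid j\in I),\qquad z_t=1-q_t .$$
Then $\mathbb E|A_t\cap I|=mq_t$. Since exactly $m$ arms are played, $m=mq_t+(K-m)p_t$, that is,
$$p_t=\pi z_t.\tag{5}$$

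Apply Lemma 6 with $\nu=\nu_{I\setminus\{j\}}$, $\nu'=\nu_{I\cup\{j\}}$ and $E=\{j\in A_t\}$. Averaging over $I$ and $j$, and using the joint convexity of $\mathrm{kl}$, gives
$$J_t:=\sum_{u<t}p_uk_u\ \ge\ \mathrm{kl}(p_t,q_t).$$
By (4), (5) and $z\log(1/z)\le1$, we get $z_t\ge e^{-\delta-J_t}$ with $\delta=\mathrm{ent}(\pi)+\pi$. Using (5) again,
$$e^{J_{t+1}}-e^{J_t}\ \ge\ e^{J_t}\pi z_tk_t\ \ge\ e^{-\delta}\pi k_t .$$

For $t\le T'$ choose
$$k_t=\frac{e^\delta}{\pi}\Big(\frac T{T-t}-\frac T{T-t+1}\Big).$$
Summing the previous inequality yields $J_{t+1}\ge\log\frac T{T-t}$. The ratios $\Delta_t/k_t$ decrease with $t$, because $k_t$ increases and $\Delta\mapsto\mathrm{kl}(\frac12,\frac12+\Delta)$ is convex and vanishes at $0$. Summation by parts therefore gives
$$\sum_t\Delta_tz_t=\frac1\pi\sum_{t\le T'}\frac{\Delta_t}{k_t}(J_{t+1}-J_t)\ \ge\ \frac1\pi\sum_{t\le T'}\frac{\Delta_t}{k_t}\log\frac{T-t+1}{T-t}.$$

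As $T\to\infty$, the right side is equivalent to $(1-a)e^{-\delta/2}\sqrt{(n-1)T/2}$. Likewise $\sum_t\Delta_t\sim e^{\delta/2}\log(1/a)\sqrt{(n-1)T/2}$. Finally, $\mathbb E\min(|I|,m)=m-\frac12\mathbb E\big||I|-m\big|\ge m-\sqrt m/2$. Hence (3) shows that
$$\underline\kappa(m,K)\ \ge\ \sqrt{\frac{1-1/n}2}\Big((1-a)e^{-\delta/2}-e^{\delta/2}\,\frac{\log(1/a)}{2\sqrt m}\Big).$$
The choice $a=1/(2\sqrt m)$ proves Theorem 1. ∎

**Any number of plays.** Now let $I$ be a uniform $m$-set and $j$ a uniform element of $I$. Let $p_t$ and $q_t$ be the averaged probabilities of $\{j\in A_t\}$ under $\nu_{I\setminus\{j\}}$ and $\nu_I$. Given $I\setminus\{j\}$, the arm $j$ is uniform among $K-m+1$ arms, so $p_t\le\pi$. Lemma 6, convexity and (4) give
$$(1-\pi)\log\frac1{1-q_t}\le\pi\sum_{u<t}k_u+\mathrm{ent}(\pi).$$
Take $k_t=\frac{n-2}2\log\frac{T-t+1}{T-t}$ for $t\le T'$. For these $t$,
$$1-q_t\ge e^{-2\,\mathrm{ent}(\pi)}\sqrt{\frac{T-t+1}T},\qquad\Delta_t=\Big(\frac12+o(1)\Big)\sqrt{\frac{n-2}{T-t}}.$$
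Expression (3) equals $m\sum_t\Delta_t(1-q_t)$. Letting $T\to\infty$ and then $a\to0$ gives $\underline\kappa\ge\frac12e^{-2\,\mathrm{ent}(\pi)}\sqrt{1-2/n}$, which proves Theorem 2. ∎

### 5.2 Proof of Theorem 3

For a closed arm define the *lag* $L_j=\gamma_j^{-1}\log(1/(\gamma_j^2T))$. It is at most $\alpha/h$ for a promoted arm and at most $2h^2\alpha$ for a demoted arm. For an arm that is never closed, let $\sigma_j$ be its final score and $L_j=0$. In all cases,
$$\text{final capital of }j\ \ge\ \max\big(0,\ s_j-\sigma_j-L_j\big),\tag{6}$$
where $s_j$ is the final score. We call *top-up* an amount added to $V_j$ by taking the maximum with $v$.

The three lemmas below are proved in Appendices B and C. The last one contains the constant.

**Lemma 7.** *The raises increase $\Theta$ by at most $2h^9\alpha$ in total. There are $\tilde O(1)$ recounts. An overflow has probability $\tilde O(1/n)$.*

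**Lemma 8.** *For every arm $j$, the expected sum of its top-ups is $O(\beta/h)$, and $\mathbb E[(\sigma_j^+)^2]=\tilde O(\alpha^2)$.*

**Lemma 9.** *For every arm $i$, $\ \mathbb E[\sigma_i+L_i]\le\alpha\big(1/\sqrt8+O(1/h)\big)$.*

Consider the potential
$$\Psi=m\Theta+\sum_{j\in S}(X_j+V_j)+\sum_{j\notin S}\Phi_j(s_j),$$
which starts at $O(K\beta/h)$. By (6) and unbiasedness, its final value satisfies, for every $m$-set $I$,
$$\mathbb E\Psi\ \ge\ \sum_t\sum_{i\in I}r_{t,i}-\sum_{i\in I}\mathbb E[\sigma_i+L_i].\tag{7}$$
We now bound its increments. Top-ups contribute $O(K\beta/h)$ by Lemma 8 and are omitted below. We use that $0\le\Phi_j''\le\gamma_j\Phi_j'$.

**Raises.** A raise follows a recount, so the total demand is then at least $(1-6\varepsilon)m$. All rates are at most $\zeta=\varepsilon/\lambda$, so arm $j$ loses capital at least $(1-\varepsilon)\lambda d_j$. Thus $\Psi$ increases by at most $7\varepsilon m\lambda$. By Lemma 7 the total is $O(m\alpha/h)$. The change of $\Theta$ in Step 4 minimizes a convex function of $\Theta$, namely $\Psi$, and costs nothing.

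**Rounds.** Put $\theta=0$ in Step 4, and write $D_j=\hat r_{t,j}-\theta$ for all arms. For a closed arm $\hat r_{t,j}\le1/2$, so $\gamma_jD_j\le o(1)$. Taylor's formula gives
$$\Phi_j(s_j+D_j)\le\Phi_j(s_j)+d_jD_j+\gamma_jd_jD_j^2 .$$
Given the past, $\mathbb E\hat r_{t,j}^2\le\frac14+1/d_j$, hence $d_j\mathbb ED_j^2\le3+h^{26}d_j$. For an open arm, $X_j+V_j$ has mean increment $d_j(r_{t,j}-\mathbb E\theta)+g$.

In Step 5, $\mathbb E\theta$ is the average reward of the open arms. Therefore
$$m\,\mathbb E\theta+\sum_jd_j(r_{t,j}-\mathbb E\theta)=\sum_jd_jr_{t,j}+f\,\mathbb E\theta$$
is the learner's expected reward in the round. The same holds in Step 4, where $f=0$. So the mean increment of $\Psi$ exceeds the expected reward by at most
$$Kg+3\sum_{j\notin S}\gamma_j+h^{26}\eta m .$$
Over $T$ rounds, the first term sums to $K\beta/\sqrt8$ and the last to $\tilde O(K\beta/n)$.

**Closings.** A newly closed arm has capital at most $\gamma_jT$. Together with its later terms $3\gamma_j$, it costs at most $4\gamma_jT$, minus the capital $X_j+V_j$ that it gives up. Since $4\eta T=M$, the costs are as follows.

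* The first operation of the closing rule costs nothing.
* Each demotion costs at most $4\beta/h$.
* The third operation costs at most $MK/h^3=4K\beta/h$ in total.
* An overflow costs at most $KM$, hence $\tilde O(K\beta/n)$ in expectation.

Collecting these bounds,
$$\mathbb E\Psi\le\mathbb E\sum_t\sum_{j\in A_t}r_{t,j}+\sqrt{mKT}\,\big(1/\sqrt8+O(1/h)\big).$$
With (7) and Lemma 9, the regret is at most $\sqrt{mKT}\,\big(2/\sqrt8+O(1/h)\big)$. ∎

## 6 Conclusion

With many plays and many more arms, the minimax regret against a fixed table of rewards is asymptotically $\sqrt{mKT/2}$. In the matching strategy, half of it pays for exploration and half is missed while the good arms are being found. The same strategy halves the best known asymptotic constant for the classical adversarial bandit. For any fixed number of plays, the constant for many arms lies between $1/2$ and $1/\sqrt2$, and its value remains open.

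## References

V. Anantharam, P. Varaiya and J. Walrand. Asymptotically efficient allocation rules for the multiarmed bandit problem with multiple plays, Part I. *IEEE Trans. Automatic Control*, 1987.

J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. *JMLR*, 2010.

J.-Y. Audibert, S. Bubeck and G. Lugosi. Regret in online combinatorial optimization. *Mathematics of Operations Research*, 2014.

P. Auer, N. Cesa-Bianchi, Y. Freund and R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Computing*, 2002.

F. Bacchiocchi, T. Cesari and R. Colomboni. An efficient minimax-optimal algorithm for adversarial $m$-set bandits. arXiv:2608.12231, 2026.

N. Cesa-Bianchi, Y. Freund, D. Haussler, D. Helmbold, R. Schapire and M. Warmuth. How to use expert advice. *J. ACM*, 1997.

N. Cesa-Bianchi, Y. Mansour and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.

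D. Freedman. On tail probabilities for martingales. *Annals of Probability*, 1975.

S. Gerchinovitz and T. Lattimore. Refined lower bounds for adversarial bandits. *NeurIPS*, 2016.

J. B. S. Haldane. A mathematical theory of natural and artificial selection, Part V. *Proc. Cambridge Philosophical Society*, 1927.

M. Herbster and M. Warmuth. Tracking the best expert. *Machine Learning*, 1998.

J. Hsu, Z. Huang, A. Roth, T. Roughgarden and Z. S. Wu. Private matchings and allocations. *STOC*, 2014.

R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. *STOC*, 2022.

S. Kale, L. Reyzin and R. Schapire. Non-stochastic bandit slate problems. *NeurIPS*, 2010.

E. Kaufmann, O. Cappé and A. Garivier. On the complexity of A/B testing. *COLT*, 2014.

T. Lattimore, B. Kveton, S. Li and C. Szepesvári. TopRank: a practical algorithm for online stochastic ranking. *NeurIPS*, 2018.

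T. Lattimore and C. Szepesvári. An information-theoretic approach to minimax regret in partial monitoring. *COLT*, 2019.

W. Madow. On the theory of systematic sampling, II. *Annals of Mathematical Statistics*, 1949.

T. Uchiya, A. Nakamura and M. Kudo. Algorithms for adversarial bandit problems with multiple plays. *ALT*, 2010.

J. Zimmert and T. Lattimore. Connections between mirror descent, Thompson sampling and the information ratio. *NeurIPS*, 2019.

## Appendix A. Proof of Lemma 4: Exact Marginals

In Step 5 we have $|S|\ge K/h^3$ and $X_j,V_j<M$ for all open arms. Let $w_j=d_j+\eta m+g+\rho$ be the total ticket mass of arm $j$. Both $w_j$ and $y_j$ are $\tilde O(1/n)$. As $K\rho=\varepsilon m$ and $c\le m$,
$$c'-\sum_{j\in S}w_j\ \ge\ f-2\varepsilon m-o(1)\ \ge\ \varepsilon m/2 .$$
So the lottery is well defined.

The expected number of draws is $c'\ge\varepsilon m$, and there are never more than $m$. A count $a$ of mass $w$ therefore has mean $w$, and $\mathbb E[a(a-1)]\le(w/\varepsilon)^2$. This is at most $w$ when $w\le w_j$. It also shows that the expected number of pairs of draws falling on the same arm is $\tilde O(K/n^2)=\tilde O(m/n)$.

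The difference $u=y_j-w_j$ is the same for all open arms and lies in $[0,h^3/n]$. The expected number of plays filled uniformly after a lottery is at most
$$c'-\sum_{j\in S}w_j+\tilde O(m/n)=u|S|-\varepsilon c+\tilde O(m/n)\le u(|S|-m),$$
because $\varepsilon c\ge3\varepsilon^2m$. These plays are spread uniformly over at least $|S|-m$ arms. Hence $y_j'\le w_j+u=y_j$.

Moreover $\sum_{j\in S}(y_j-y'_j)=c-c'=\varepsilon c$. So the numbers $N(y_j-y_j')/(\varepsilon c)$ are nonnegative, sum to $N$, and are $\tilde O(1/n)\le1$. The rounds without a lottery contribute exactly $y_j-y_j'$ to the marginal of $j$, as required.

Finally, $|\theta|\le m/(2\rho|S|)\le h^{13}/2$. For open $j$, $|\hat r_{t,j}|\le m/\rho$ and $\mathbb E\hat r_{t,j}^2\le1/(2\rho)$, which gives the bounds on $D_j$. Since $a_j\le m$, the new value of $X_j$ is at least $(\frac12-o(1))X_j\ge0$. ∎

## Appendix B. Proof of Lemmas 7 and 8: Controlling the Demand

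Call *move* a raise or an update in Step 5. A move changes the score of an open arm by at most $\lambda+O_K(1)\le H$. Hence $s_j\ge-2H$ up to and including the moment when $j$ is closed.

**Raises and recounts.** The sum $\sum_{j\in S}(s_j+2H)$ starts at $2HK$ and is nonnegative. Updates in Step 5 preserve it, since $\sum_{j\in S}D_j=0$. Closings cannot increase it. Each raise lowers it by at least $\lambda K/h^3$. The raises therefore total at most $2h^3H=2h^9\alpha$, and there are at most $2h^{32}$ of them.

It follows that $\tilde O(1)$ recounts are made in Step 1 or are followed by a raise. Any other recount lowers $\ell$ by at least $\varepsilon m$. Since $0\le\ell\le K\eta M+\varepsilon m=\tilde O(m)$, only $\tilde O(1)$ of these can occur in a row. So there are $\tilde O(1)$ recounts in all.

**Overflow.** For open $j$ let $\omega_j=(V_j/v)^{\eta/\zeta}$. Then $1\le\omega_j\le(4h^{39})^{h^{-11}}\le1+\varepsilon/4$. Thus
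$$Y=\eta\sum_{j\in S}X_j/\omega_j\quad\text{satisfies}\quad Y\le W\le(1+\varepsilon/4)Y.$$

In Step 5, $1/\omega_j$ is multiplied by at most $(1+\zeta D_j)^{-\eta/\zeta}\le1-\eta D_j+\eta\zeta D_j^2$. The new private capital is $(1-\eta\theta)X_j+Z_j$, where $|Z_j|\le a_j+b_j$ and $\mathbb EZ_j=\eta X_jr_{t,j}+g$. Closings only reduce $Y$. Expanding the product, the increment of $Y$ is at most
$$\iota_t=\eta\sum_{j\in S}\frac{Z_j-\eta X_j\hat r_{t,j}+\mathrm{err}_j}{\omega_j},\qquad \mathrm{err}_j=2\eta\zeta M(D_j^2+\theta^2)+2\eta|D_jZ_j|.$$

Lemma 4 gives $\mathbb EZ_j^2=O(h^4/n)$, and so $\mathbb E|D_jZ_j|=O(h^7)$ by the Cauchy–Schwarz inequality. Therefore
$$\mathbb E[\iota_t\mid\text{past}]\le\eta K\cdot O\big(g+\eta\zeta M/\rho+\eta h^7\big)=O(h^{29}m/T).$$
Also $|\iota_t|=\tilde O(\eta m)$, because at most $m$ tickets are drawn, $\eta M/\rho=\tilde O(1)$ and $\mathrm{err}_j=o(1)$.

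Put $\iota_t=0$ once $S=\emptyset$. By Doob's inequality, the martingale $\sum_t(\iota_t-\mathbb E[\iota_t\mid\text{past}])$ stays within $\varepsilon m/8$ of zero, except with probability $\tilde O(\eta^2T)=\tilde O(1/n)$. When it does, the sum of $\iota_t$ over any window of at most $\lceil T/h^{40}\rceil$ rounds is at most $\varepsilon m/2$.

Now take a round containing a recount, with $S\ne\emptyset$ after Step 2. At that point $Y\le W\le\ell+\varepsilon m$ and $\ell\le(1-5\varepsilon)m$. No raise occurs before the next recount, which comes within such a window. Until then,
$$W\le(1+\varepsilon/4)\big(\ell+\tfrac32\varepsilon m\big)\le\ell+2\varepsilon m,$$
so there is no overflow. This proves Lemma 7. ∎

**The public capital.** A top-up from a value $V^\circ<v$ costs at most $v\log(v/V^\circ)$. Let $\Gamma$ be the running sum of these logarithms for arm $j$. Let $Q$ be the sum of $D_j^2$ over all rounds played while $j$ is open. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, after every move up to the closing of $j$ we have
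$$\log(V_j/v)\ \ge\ \zeta s_j-\zeta^2Q+\Gamma .\tag{8}$$
By Lemma 4, $Q$ is at most $2T/\rho$ plus a martingale of $L^2$ norm $O_K(\sqrt T)$. Hence $\|Q\|_2\le3h^{10}\alpha^2$.

Just after the last top-up, the left side of (8) is zero. So the final value of $\Gamma$ is at most $2\zeta H+\zeta^2Q$, and $v\,\mathbb E\Gamma=O(vh^{36})=O(\beta/h)$.

Also $V_j\le2M$ up to the closing of $j$. So (8) gives $\sigma_j\le\zeta^{-1}\log(2M/v)+\zeta Q$, and the right side has $L^2$ norm $\tilde O(\alpha)$. This proves Lemma 8. ∎

## Appendix C. Proof of Lemma 9: The Reward Missed Before Discovery

**A run without the private capital of arm $i$.** The state of Algorithm 1 is driven by the recounts, the closed arms played and the tickets drawn. It does not depend on how the other plays are filled.

Define the *shadow run* as this state process with $X_i$ set to zero and with the test and gift tickets of $i$ turned into blanks. Let $B_t\ge\varepsilon m/2$ be its blank mass in round $t$, and put
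$$\chi_t=\frac{\text{number of blank draws in round }t}{B_t}.$$
Then $0\le\chi_t\le2/\varepsilon$ and $\mathbb E[\chi_t\mid\text{past}]=1$.

Along the shadow run we construct a capital $X$, starting at $X_0=\beta/h$. Using fresh randomness, relabel each blank as a test ticket of $i$ with probability $\eta(X+m)/B_t$, and as a gift ticket of $i$ with probability $g/B_t$. Update $X$ as in Algorithm 1. Stop when $X\ge M$ or when the shadow run closes $i$. The reward table is fixed, so the shadow run is unaffected by this relabelling.

The shadow run together with $X$ has the transitions of the true run until one of the following happens:

* arm $i$ is closed in the true run, or the game ends;
* a recount, made with the same $U$ in both runs, returns different values;
* the true run overflows.

An overflow of the shadow run forces one in the true run, so it needs no separate case. We couple the two runs up to this moment, and let $\tau$ be the number of moves made by then.

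A recount differs with probability at most $\eta M/(\varepsilon m)=\tilde O(1/n)$. By Lemma 7, the last two cases together have probability $\tilde O(1/n)$.

**Reduction to a tail bound.** In the shadow run define
$$s'=\sum_t\chi_tr_{t,i}-\Theta,\qquad \mathcal M=s_i-s'=\sum_t(\hat r_{t,i}-\chi_tr_{t,i}).$$
Stopped at $\tau$, $\mathcal M$ is a martingale with increments $O_K(1)$ and total conditional variance at most $2T/\rho=2h^{10}\alpha^2$.

Freedman's (1975) inequality states that a martingale started at zero, with increments bounded by $b$ and total conditional variance at most $V$, ever exceeds $x$ with probability at most $\exp(-x^2/(2V+2bx))$. Thus $\max|\mathcal M|>H/2$ has probability at most $2e^{-h^2/17}=O(1/n)$. Let $F$ be the union of this event and the last two cases above. Then $\mathbb P(F)=\tilde O(1/n)$.

Outside $F$ we have $\sigma_i=s'_\tau+\mathcal M_\tau$. If moreover $i$ is demoted, then $s'_\tau+L_i\le-H/2+2h^2\alpha\le0$. If it is not demoted, then $L_i\le\alpha/h$. Using $\mathbb E\mathcal M_\tau=0$, Lemma 8 and the Cauchy–Schwarz inequality on $F$, we obtain
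$$\mathbb E[\sigma_i+L_i]\le\mathbb E\big[(s'_\tau)^+\mathbf 1_{F^c}\big]+\alpha/h+\tilde O(\alpha/\sqrt n).\tag{9}$$

We claim that, uniformly in $z\in(0,\sqrt n]$,
$$\mathbb P\big(F^c,\ s'_\tau>z\alpha\big)\le e^{2/h-\sqrt8\,z}+o(1).\tag{10}$$
The variable $(s'_\tau)^+\mathbf 1_{F^c}$ has $L^2$ norm $\tilde O(\alpha)$, so its tail beyond $\sqrt n\,\alpha$ contributes $\tilde O(\alpha/\sqrt n)$ to its mean. Integrating (10) over $z$ and inserting the result in (9) then proves the lemma.

**Proof of (10).** Condition on the entire shadow run. Let $k+1$ be the first move after which $s'>z\alpha$. The event in (10) requires that

* this move exists and $i$ is open in the shadow run when it is made;
* $s'_l\ge-2H$ for all $l\le k$;
* $X$ stays below $M$ through move $k$.

The first two conditions concern only the shadow run, and we assume that they hold. Note that $z\alpha-O_K(1)\le s'_k\le z\alpha$. It remains to bound the probability of the third condition.

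Consider a move that is a round, with reward $r=r_{t,i}$, and let $u\in(0,1]$. A test ticket adds $x=Xr/(X+m)$ to the capital, where $|x|\le1/2$ and $(X+m)x^2\le X/4$. We have
$$e^{-ux}\le1-ux+(1+u)u^2x^2/2,\qquad e^{-u}\le1-u(1-u).$$
Multiplying over the $\chi B$ independently relabelled blanks, the new capital $X^{\rm new}$ satisfies
$$\mathbb E\big[e^{-uX^{\rm new}}\mid X\big]\le\exp\Big(-uX\Big[1+\eta(\chi r-\theta)-\tfrac18\eta\chi u(1+u)\Big]-g\chi u(1-u)\Big).\tag{11}$$

Define numbers $u_l$ backwards from $u_k=1/(hM)$ by
$$u_{l-1}=\begin{cases}u_l\big[1+\eta(\chi r-\theta)-\frac18\eta\chi u_l(1+u_l)\big]&\text{if move }l\text{ is a round},\\[2pt] u_l\,e^{-\eta\lambda}&\text{if move }l\text{ is a raise}.\end{cases}$$
They depend on the future of the shadow run, which is legitimate under our conditioning. By backward induction,
$$0<u_l\le u_k\,e^{\eta(s'_k-s'_l)}\le u_k\,e^{\eta(\sqrt n\,\alpha+2H)}=O_K(T^{-1/2}).$$

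Let $G=g\sum\chi u_l$, the sum running over the rounds among moves $1,\dots,k$. Iterating (11) and applying Markov's inequality,
$$\mathbb P(X<M\text{ through move }k\mid\text{shadow run})\le\exp\big(1/h-u_0X_0-(1-o(1))G\big).\tag{12}$$

Each bracket in the recursion is $1+\tilde O(\eta)$, and $T\,\tilde O(\eta^2)=\tilde O(1/n)\le1$. Taking logarithms and using $\log(1+x)\ge x-x^2$ gives
$$\log\frac{u_0}{u_k}\ \ge\ \eta s'_k-(1+o(1))\frac{\eta}{8g}\,G-1 .$$
On the other hand,
$$\log\frac{u_0}{u_k}=\log(u_0X_0)+\log(4h^4)\le u_0X_0+\log(4h^4).$$
Multiply both inequalities by $8g/\eta=\sqrt8/h^2\le1$. Since $8gs'_k=\sqrt8\,z-o(1)$, we find
$$u_0X_0+(1+o(1))\,G\ \ge\ \sqrt8\,z-1/h .$$
Both terms on the left are nonnegative, so substituting in (12) yields (10). ∎
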